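\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\hmu}{\widehat{\mu}_A^{\,(n)}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bfseries\large A short proof of the limit theorem for least squares estimation in\\[2mm]
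Galton--Watson processes with regularly varying immigration}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a stationary subcritical Galton--Watson process whose immigration is regularly varying with index $\alpha\in(1,2)$. Barczy, Basrak, Kevei, Pap and Planini\'c showed by point process methods that the normalized error of the conditional least squares estimator of the offspring mean converges to a ratio of dependent stable variables. We give a short proof under the same hypotheses. It consists of an elementary estimate for a single generation, based on an explicit approximate eigenfunction, followed by a telescoping sum.
\end{abstract}

\section{Introduction}

The offspring mean of a Galton--Watson process with immigration is commonly estimated by conditional least squares (CLS). In the subcritical case with finite third moments, the estimator is asymptotically normal at rate $\sqrt n$, see Klimko and Nelson \cite[Section 5]{KN}. Barczy et al.\ \cite{BBKPP} discovered that both the rate and the limit change when the immigration has a regularly varying tail and infinite variance. This note gives a much shorter proof of their theorem.

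Write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. Let $A$ and $B$ be $\Z_+$-valued random variables such that
\begin{itemize}
\item[(i)] $\mu_A:=\ex[A]\in(0,1)$,
\item[(ii)] $\sigma_A^2:=\Var(A)\in(0,\infty)$,
\item[(iii)] for some $\alpha\in(1,2)$, we have $\pr(B>yx)/\pr(B>x)\to y^{-\alpha}$ as $x\to\infty$ for every $y>0$.
\end{itemize}
By (iii), $\ex[B^p]<\infty$ for $0<p<\alpha$. In particular, $\mu_B:=\ex[B]$ is finite. Let $(X_k)_{k\in\Z}$ be the strongly stationary Markov chain given by
\begin{equation}\label{GWI}
 X_k=\sum_{j=1}^{X_{k-1}}A_j^{(k)}+B_k,\qquad k\in\Z,
\end{equation}
where the $A_j^{(k)}$ are copies of $A$, the $B_k$ are copies of $B$, all these copies are independent, and those of generation $k$ are independent of $(X_\ell)_{\ell<k}$. With $\mu_B$ known, the CLS estimator of $\mu_A$ is
\[
 \hmu:=\frac{\sum_{k=1}^nX_{k-1}(X_k-\mu_B)}{\sum_{k=1}^nX_{k-1}^2},
\]
defined arbitrarily when the denominator vanishes. Fix any positive sequence $a_n\to\infty$ with
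\begin{equation}\label{an}
 n\pr(X_0>a_n)\to1\qquad\text{as $n\to\infty$,}
\end{equation}
and put $M_k:=X_k-\mu_AX_{k-1}-\mu_B$ and
\[
 V_n^{(1)}:=\frac1{a_n^2}\sum_{k=1}^nX_{k-1}^2,\qquad
 V_n^{(2)}:=\frac1{a_n^{3/2}}\sum_{k=1}^nX_{k-1}M_k .
\]
Then
\begin{equation}\label{ratio}
 \sqrt{a_n}\,\bigl(\hmu-\mu_A\bigr)=\frac{V_n^{(2)}}{V_n^{(1)}}\qquad\text{on the event $\{V_n^{(1)}>0\}$,}
\end{equation}
so the task is to find the joint limit law of $(V_n^{(1)},V_n^{(2)})$.

The form of the limit is suggested by the following picture from \cite{BBKPP}. A generation of size about $ya_n$ contributes about $y^2$ to $V_n^{(1)}$ and an approximately $\cN(0,\sigma_A^2y^3)$ term to $V_n^{(2)}$. It is followed by generations of sizes about $\mu_Aya_n,\mu_A^2ya_n,\ldots$. The total contribution of these generations should therefore have a characteristic function, at $(s,t)\in\R^2$, close to
\begin{equation}\label{f}
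 f(y)=f_{s,t}(y):=\exp\biggl\{\frac{\ii s}{1-\mu_A^2}\,y^2-\frac{\sigma_A^2t^2}{2(1-\mu_A^3)}\,y^3\biggr\},\qquad y\ge0 .
\end{equation}
In \cite{BBKPP} this picture is made rigorous through the tail process of the chain, an Anscombe-type argument, strong mixing, an anticlustering condition, convergence of marked point processes, and a truncation that handles the small summands. The function $f$ appears at the end, in the characteristic function of the limit. We know of no other earlier proof.

We use $f$ from the start. Insert the factor $f(X_k/a_n)$ into the expectation that defines the characteristic function of the first $k$ summands. We show that passing from $k$ to $k+1$ then multiplies this expectation by $\lambda_n:=\ex[f(B/a_n)]$, up to an error $o(1/n)$. Hence the characteristic function of $(V_n^{(1)},V_n^{(2)})$ equals $\lambda_n^n+o(1)$, and $\lambda_n$ is an explicit integral against the law of $B$. None of the tools listed in the previous paragraph is needed, and no result of \cite{BBKPP} is used. In exchange, we do not obtain the point process limit of that paper, which has an interest of its own.

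The method has several precedents. In the language of Nagaev's spectral method \cite{Nag}, $f(\cdot/a_n)$ is an approximate eigenfunction of the Fourier operator of the chain. Eigenfunctions of a limiting Fourier operator, built from the recursion without its additive noise, are central to the stable limit theorems for affine and Lipschitz recursions of Guivarc'h and Le Page \cite{GL}, Buraczewski et al.\ \cite{BDG,BDM} and Mirek \cite{Mir}. Those works control the true dominant eigenvalue by spectral perturbation theory. Here the explicit approximation is accurate enough to be iterated $n$ times, as in Trotter's proof of the central limit theorem \cite{Tro}, and no spectral theory is required. A different telescoping argument for characteristic functions, under mixing and anticlustering conditions, is due to Bartkiewicz et al.\ \cite{BJMW}, following Jakubowski. For related ratio limits obtained by point processes, see Davis and Resnick \cite{DR} on linear time series and Li and Ma \cite{LM} on the stable Cox--Ingersoll--Ross model.

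Section \ref{sec:tail} contains two facts about regular variation. The one-generation estimate is proved in Section \ref{sec:step} and iterated in Section \ref{sec:sums}. The main theorem follows in Section \ref{sec:CLS}. Appendix \ref{app:tail} gives a brief proof of the known tail asymptotics of $X_0$, so that only textbook results are taken from elsewhere.

Throughout, $\dto$ denotes convergence in distribution, $\|\xi\|_p:=(\ex[|\xi|^p])^{1/p}$, and
\[
 \theta:=1-\mu_A^\alpha,\qquad \nu(\dd y):=\alpha y^{-\alpha-1}\,\dd y\quad\text{on $(0,\infty)$.}
\]
The letter $C$ stands for finite constants that may change from line to line. They may depend on $s$, $t$ and the laws of $A$ and $B$, but not on $n$, $x$ or $y$.

\section{Tails and integrals against them}\label{sec:tail}

The first lemma is due to Basrak et al.\ \cite[Theorem 2.1.1]{BKP}; a proof is included in Appendix \ref{app:tail}.

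\begin{lemma}\label{lem:tail}
We have $\pr(B>x)\sim\theta\,\pr(X_0>x)$ as $x\to\infty$. In particular, $X_0$ is regularly varying with tail index $\alpha$, and $n\pr(B>a_n)\to\theta$.
\end{lemma}

The second is a routine form of dominated convergence for regularly varying laws.

\begin{lemma}\label{lem:int}
Let $\xi$ be $\Z_+$-valued and regularly varying with tail index $\alpha$, and suppose that $n\pr(\xi>a_n)\to c\in(0,\infty)$. Let $g:(0,\infty)\to\C$ be continuous, and let $g_n:\Z_+\to\C$, $n\in\N$, satisfy
\begin{itemize}
\item[\textup{(a)}] $g_n(x_n)\to g(y)$ whenever $x_n/a_n\to y\in(0,\infty)$,
\item[\textup{(b)}] $|g_n(x)|\le C\min\{(x/a_n)^q,1\}$ for all $n$ and $x$, with some $q>\alpha$.
\end{itemize}
Then $n\ex[g_n(\xi)]\to c\int g\,\dd\nu$.
\end{lemma}

\noindent{\bf Proof.}
By (a) and (b), $|g(y)|\le C\min\{y^q,1\}$, so $g$ is $\nu$-integrable. Fix $\eps>0$. We have $n\pr(\xi>\eps a_n)\to c\eps^{-\alpha}$, and the law of $\xi/a_n$ given $\xi>\eps a_n$ converges weakly to the restriction of $\eps^\alpha\nu$ to $(\eps,\infty)$. Realize this convergence almost surely, by Skorokhod's representation. Then (a) and bounded convergence give
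\[
 n\ex\bigl[g_n(\xi)\mathbf 1_{\{\xi>\eps a_n\}}\bigr]\to c\int_\eps^\infty g\,\dd\nu .
\]
Karamata's theorem \cite[Proposition 1.5.8]{BGT} states that $\int_0^zu^{q-1}\pr(\xi>u)\,\dd u\sim z^q\pr(\xi>z)/(q-\alpha)$ as $z\to\infty$. Hence, by (b),
\[
 n\ex\bigl[|g_n(\xi)|\mathbf 1_{\{\xi\le\eps a_n\}}\bigr]
 \le\frac{Cn}{a_n^q}\int_0^{\eps a_n}qu^{q-1}\pr(\xi>u)\,\dd u
 \to\frac{Ccq}{q-\alpha}\,\eps^{q-\alpha}.
\]
Let $\eps\downarrow0$.
\proofend

\section{An approximate eigenfunction}\label{sec:step}

Fix $s,t\in\R$. The function $f$ in \eqref{f} satisfies $f(0)=1$, $|f|\le1$ and
\begin{equation}\label{feq}
 \ee^{\ii sy^2-\sigma_A^2t^2y^3/2}f(\mu_Ay)=f(y).
\end{equation}
Writing $f(y)=\ee^{\ii by^2-cy^3}$ with $c\ge0$, we also see that $|f'(y)|\le(2|b|+3cy\ee^{-cy^3})y\le Cy$. Therefore
\begin{equation}\label{flip}
 |f(y+z)-f(z)|\le C(y^2+2yz),\qquad |f(y)-1|\le C\min\{y^2,1\},\qquad y,z\ge0 .
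\end{equation}

For $x\in\Z_+$, let $S_x$ be a sum of $x$ independent copies of $A$, independent of $B$, and put $M(x):=S_x-\mu_Ax+B-\mu_B$. Thus $(S_x+B,M(x))$ has the law of $(X_{k+1},M_{k+1})$ given $X_k=x$. Recall that $\lambda_n=\ex[f(B/a_n)]$, and define the one-generation error
\begin{equation}\label{D}
 D_n(x):=\ex\biggl[\exp\biggl\{\ii s\frac{x^2}{a_n^2}+\ii t\frac{xM(x)}{a_n^{3/2}}\biggr\}f\Bigl(\frac{S_x+B}{a_n}\Bigr)\biggr]-\lambda_nf\Bigl(\frac x{a_n}\Bigr).
\end{equation}

\begin{proposition}\label{prop:step}
We have $n\ex[|D_n(X_0)|]\to0$ as $n\to\infty$.
\end{proposition}

\noindent{\bf Proof.}
We apply Lemma \ref{lem:int} with $\xi=X_0$, $g_n=|D_n|$, $g=0$ and $q=1+\alpha/2$. Note that $\alpha<q<2$. It remains to check (a) and (b).

{\bf Step 1: condition (a).}
Let $x_n/a_n\to y\in(0,\infty)$. By the central limit theorem, $M(x_n)/\sqrt{x_n}\dto\cN(0,\sigma_A^2)$. By the law of large numbers, $(S_{x_n}+B)/a_n\to\mu_Ay$ in probability. So, by Slutsky's lemma, the expectation in \eqref{D} at $x=x_n$ tends to the left-hand side of \eqref{feq}. Since $\lambda_n\to1$, the subtracted term tends to the right-hand side. Hence $D_n(x_n)\to0$.

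{\bf Step 2: condition (b).}
Since $|D_n|\le2$ and $D_n(0)=0$, we may assume that $1\le x\le a_n$. Put
\[
 y:=\frac x{a_n},\qquad \eta:=ty^{3/2}\frac{M(x)}{\sqrt x},\qquad
 F_x:=f\Bigl(\frac{S_x+B}{a_n}\Bigr),\qquad F_0:=f\Bigl(\frac B{a_n}\Bigr),
\]
so that $1/a_n\le y\le1$ and $D_n(x)=\ee^{\ii sy^2}\ex[\ee^{\ii\eta}F_x]-f(y)\ex[F_0]$. Let $p:=(1+\alpha)/2\in(1,\alpha)$. As $\|M(x)\|_p\le\sigma_A\sqrt x+\|B-\mu_B\|_p\le C\sqrt x$, we have
\[
 \ex[\eta]=0,\qquad \|\eta\|_p\le Cy^{3/2}.
\]
Both $\ee^{\ii sy^2}$ and $f(y)$ are within $Cy^2$ of $1$, whence
\[
 |D_n(x)|\le Cy^2+\bigl|\ex[\ee^{\ii\eta}F_x-F_0-\ii\eta]\bigr| .
\]
Now write
\[
 \ee^{\ii\eta}F_x-F_0-\ii\eta
 =\ee^{\ii\eta}(F_x-F_0)+(\ee^{\ii\eta}-1)(F_0-1)+(\ee^{\ii\eta}-1-\ii\eta).
\]
For the first term, \eqref{flip}, the independence of $S_x$ and $B$, and $x\le x^2$ give
\[
 \ex[|F_x-F_0|]\le\frac C{a_n^2}\,\ex[S_x^2+2S_xB]
 =\frac C{a_n^2}\bigl(\mu_A^2x^2+\sigma_A^2x+2\mu_A\mu_Bx\bigr)\le Cy^2 .
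\]
For the second, \eqref{flip} and $0<p-1<2$ give $|F_0-1|\le C(B/a_n)^{p-1}\le C(yB)^{p-1}$, so by H\"older's inequality
\[
 \ex\bigl[|\ee^{\ii\eta}-1|\,|F_0-1|\bigr]\le Cy^{p-1}\|\eta\|_p\|B\|_p^{p-1}\le Cy^{p+1/2}.
\]
For the third, $|\ee^{\ii u}-1-\ii u|\le\min\{2|u|,u^2/2\}\le2|u|^p$ for $u\in\R$, so
\[
 \ex\bigl[|\ee^{\ii\eta}-1-\ii\eta|\bigr]\le Cy^{3p/2}.
\]
The smallest of the exponents $2$, $p+1/2$ and $3p/2$ is $p+1/2=q$. Since $y\le1$, we conclude that $|D_n(x)|\le Cy^q$.
\proofend

\section{From one generation to sums}\label{sec:sums}

Let $P_1>P_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\theta\nu$. Let $Z_1,Z_2,\ldots$ be independent $\cN(0,\sigma_A^2)$ variables, independent of these points, and set
\begin{equation}\label{V}
 V^{(1)}:=\frac1{1-\mu_A^2}\sum_{j=1}^\infty P_j^2,\qquad
 V^{(2)}:=\frac1{(1-\mu_A^3)^{1/2}}\sum_{j=1}^\infty P_j^{3/2}Z_j .
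\end{equation}
The following is \cite[Theorem 4.1]{BBKPP}, up to a shift of the time index.

\begin{theorem}\label{thm:sums}
The series in \eqref{V} converge almost surely, and
\[
 (V_n^{(1)},V_n^{(2)})\dto(V^{(1)},V^{(2)})\qquad\text{as $n\to\infty$.}
\]
The limit has characteristic function
\begin{equation}\label{phi}
 \varphi(s,t):=\exp\biggl\{\theta\int_0^\infty\bigl(f_{s,t}(y)-1\bigr)\alpha y^{-\alpha-1}\,\dd y\biggr\},\qquad s,t\in\R,
\end{equation}
with $f_{s,t}$ as in \eqref{f}. Moreover,
\begin{align*}
 \varphi(s,0)&=\exp\biggl\{-\frac{\theta\,\Gamma(1-\alpha/2)\cos(\pi\alpha/4)}{(1-\mu_A^2)^{\alpha/2}}\,|s|^{\alpha/2}\Bigl(1-\ii\tan\Bigl(\frac{\pi\alpha}4\Bigr)\sgn(s)\Bigr)\biggr\},\\
 \varphi(0,t)&=\exp\biggl\{-\theta\,\Gamma(1-\alpha/3)\Bigl(\frac{\sigma_A^2}{2(1-\mu_A^3)}\Bigr)^{\alpha/3}|t|^{2\alpha/3}\biggr\}.
\end{align*}
Thus $V^{(1)}$ is positive and $\alpha/2$-stable, while $V^{(2)}$ is symmetric and $2\alpha/3$-stable.
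\end{theorem}

\noindent{\bf Proof.}
{\bf Step 1: convergence of the characteristic functions.}
Fix $s,t\in\R$. For $n\in\N$ and $0\le k\le n$, let
\[
 \zeta_k:=\exp\biggl\{\ii\sum_{j=1}^k\Bigl(s\frac{X_{j-1}^2}{a_n^2}+t\frac{X_{j-1}M_j}{a_n^{3/2}}\Bigr)\biggr\},\qquad
 u_k:=\ex\bigl[\zeta_kf(X_k/a_n)\bigr].
\]
Since $\zeta_k$ is a function of $X_0,\ldots,X_k$, the Markov property and \eqref{D} give
\[
 u_{k+1}-\lambda_nu_k=\ex[\zeta_kD_n(X_k)],\qquad 0\le k<n .
\]
As $|\zeta_k|=1$, $|\lambda_n|\le1$ and $X_k$ has the law of $X_0$, it follows that
\[
 |u_n-\lambda_n^nu_0|=\biggl|\sum_{k=0}^{n-1}\lambda_n^{n-1-k}(u_{k+1}-\lambda_nu_k)\biggr|\le n\ex[|D_n(X_0)|].
\]
Both $|u_n-\ex[\zeta_n]|$ and $|u_0-1|$ are at most $\ex[|f(X_0/a_n)-1|]$. Therefore
\[
 \Bigl|\ex\bigl[\ee^{\ii(sV_n^{(1)}+tV_n^{(2)})}\bigr]-\lambda_n^n\Bigr|
 \le n\ex[|D_n(X_0)|]+2\ex[|f(X_0/a_n)-1|]\to0,
\]
by Proposition \ref{prop:step} and bounded convergence. By Lemma \ref{lem:tail} and \eqref{flip}, Lemma \ref{lem:int} applies with $\xi=B$, $c=\theta$, $g_n(x)=f(x/a_n)-1$ and $q=2$. It gives $n(\lambda_n-1)\to\theta\int(f-1)\,\dd\nu$, and hence $\lambda_n^n\to\varphi(s,t)$.

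{\bf Step 2: identification of the limit.}
This is the usual computation for a Poisson series. There are infinitely many points $P_j$, only finitely many of them exceed $1$, and $\int_0^1y^r\,\nu(\dd y)<\infty$ for $r>\alpha$. Hence $Q_r:=\sum_jP_j^r\in(0,\infty)$ almost surely for $r=2,3$. Given the points, $\sum_jP_j^{3/2}Z_j$ is a series of independent centered normal variables with summable variances. It therefore converges almost surely, and its conditional law is $\cN(0,\sigma_A^2Q_3)$. Consequently,
\[
 \ex\bigl[\ee^{\ii(sV^{(1)}+tV^{(2)})}\bigr]
 =\lim_{\eps\downarrow0}\ex\biggl[\prod_{j:\,P_j>\eps}f(P_j)\biggr]
 =\lim_{\eps\downarrow0}\exp\biggl\{\theta\int_\eps^\infty(f-1)\,\dd\nu\biggr\}=\varphi(s,t),
\]
where the middle equality comes from conditioning on the number of points above $\eps$. Step 1 and L\'evy's continuity theorem now give the convergence in distribution. The marginals follow from the standard integral
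\[
 \int_0^\infty(1-\ee^{-zy^r})\,\nu(\dd y)=\Gamma(1-\alpha/r)\,z^{\alpha/r},\qquad r>\alpha,\quad\operatorname{Re}z\ge0,
\]
with the principal power. Take $r=2$, $z=-\ii s/(1-\mu_A^2)$ for the first, and $r=3$, $z=\sigma_A^2t^2/(2(1-\mu_A^3))$ for the second.
\proofend

\section{Limit law of the CLS estimator}\label{sec:CLS}

We arrive at the main theorem, \cite[Theorem 5.1]{BBKPP}.

\begin{theorem}\label{thm:main}
Under \textup{(i)--(iii)}, for every sequence $(a_n)$ satisfying \eqref{an},
\[
 \sqrt{a_n}\,\bigl(\hmu-\mu_A\bigr)\dto\frac{V^{(2)}}{V^{(1)}}\qquad\text{as $n\to\infty$,}
\]
where $(V^{(1)},V^{(2)})$ is given by \eqref{V} and has characteristic function \eqref{phi}.
\end{theorem}

\noindent{\bf Proof.}
Since $V^{(1)}>0$ almost surely, Theorem \ref{thm:sums} implies $\pr(V_n^{(1)}>0)\to1$. The claim follows from \eqref{ratio}, Theorem \ref{thm:sums} and the continuous mapping theorem.
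\proofend

For completeness, we also derive the two further properties of the limit announced in the abstract of \cite{BBKPP}. The dependence argument and the reduction of smoothness to a moment bound follow that paper; the moment bound is obtained differently.

\begin{proposition}
The variables $V^{(1)}$ and $V^{(2)}$ are dependent, and their ratio $V^{(2)}/V^{(1)}$ has a continuously differentiable density.
\end{proposition}

\noindent{\bf Proof.}
We have $f_{s,t}=f_{s,0}f_{0,t}$, and $f_{0,t}$ is real. So for $s,t\ne0$,
\[
 \log\biggl|\frac{\varphi(s,t)}{\varphi(s,0)\varphi(0,t)}\biggr|
 =\theta\int(1-\operatorname{Re}f_{s,0})(1-f_{0,t})\,\dd\nu>0,
\]
which rules out independence.

Given the points $P_j$, the ratio is centered normal with variance $\kappa Q_3/Q_2^2$, where $\kappa>0$ is a constant. Its characteristic function $\chi$ thus satisfies
\[
 \int_\R|t\chi(t)|\,\dd t=\frac2\kappa\,\ex[Q_2^2/Q_3],
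\]
and by Fourier inversion it suffices to show that this is finite. Let $R:=\sum_{j:\,P_j\le1}P_j^2$. Applying the Cauchy--Schwarz inequality to the points above $1$, and using $Q_3\ge P_1^3$, we get
\[
 \frac{Q_2^2}{Q_3}\le2\sum_{j:\,P_j>1}P_j+2R^2P_1^{-3}.
\]
The sum has mean $\theta\int_1^\infty y\,\nu(\dd y)<\infty$, because $\alpha>1$. Both $R$ and $P_1^{-1}$ have moments of all orders, since $\ex[\ee^R]=\exp\{\theta\int_0^1(\ee^{y^2}-1)\,\nu(\dd y)\}<\infty$ and $\pr(P_1^{-1}>u)=\ee^{-\theta u^\alpha}$ for $u>0$.
\proofend

\appendix

\section{Tail of the stationary distribution}\label{app:tail}

We use the Tauberian theorem of Bingham and Doney, see \cite[Theorem 8.1.6]{BGT}. If $\xi\ge0$ has finite mean, $\alpha\in(1,2)$ and $L$ is slowly varying, then $\pr(\xi>x)\sim x^{-\alpha}L(x)$ as $x\to\infty$ if and only if
\begin{equation}\label{taub}
 \ex[\ee^{-u\xi}]-1+u\ex[\xi]\sim-\Gamma(1-\alpha)\,u^\alpha L(1/u)\qquad\text{as $u\downarrow0$.}
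\end{equation}
The left-hand side differs by $O(u^2)$ from
\[
 \psi_\xi(u):=\log\ex[\ee^{-u\xi}]+u\ex[\xi],
\]
so it may be replaced by $\psi_\xi(u)$. The function $\psi_\xi$ is nonnegative and convex, vanishes at $0$, and is Lipschitz on $[0,\infty)$ with constant $\ex[\xi]$.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:tail}.}
By \eqref{GWI}, $\ex[X_k\mid X_0]\le\mu_A^kX_0+m$ for $k\in\N$, where $m:=\mu_B/(1-\mu_A)$. Stationarity and Jensen's inequality give $\ex[\min\{X_0,K\}]\le\ex[\min\{\mu_A^kX_0+m,K\}]$ for $K>0$. Letting $k\to\infty$ and then $K\to\infty$ shows that $\ex[X_0]<\infty$, and then $\ex[X_0]=m$ by \eqref{GWI}.

Stationarity also gives $\ex[\ee^{-uX_0}]=\ex[\ee^{-uB}]\,\ex[\ee^{-vX_0}]$, where
\[
 v:=-\log\ex[\ee^{-uA}]=\mu_Au-\psi_A(u)=\mu_Au+O(u^2)
\]
by (ii). Taking logarithms and using $m=\mu_Am+\mu_B$ and the Lipschitz property, we obtain
\[
 \psi_{X_0}(u)=\psi_B(u)+\psi_{X_0}(v)+m\psi_A(u)=\psi_B(u)+\psi_{X_0}(\mu_Au)+O(u^2)
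\]
uniformly for $u\in[0,1]$. Iteration yields
\[
 \psi_{X_0}(u)=\sum_{k=0}^\infty\psi_B(\mu_A^ku)+O(u^2).
\]
By \eqref{taub}, $\psi_B$ is regularly varying at $0$ with index $\alpha<2$, so $u^2=o(\psi_B(u))$. By convexity, $\psi_B(\mu_A^ku)\le\mu_A^k\psi_B(u)$. Dominated convergence therefore gives
\[
 \frac{\psi_{X_0}(u)}{\psi_B(u)}\to\sum_{k=0}^\infty\mu_A^{k\alpha}=\frac1\theta\qquad\text{as $u\downarrow0$,}
\]
and a second application of \eqref{taub} completes the proof.
\proofend

\end{document}
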